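\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\G}{\Gamma_{\alpha,\beta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title[Critical percolation on non-unimodular graphs]{Critical Percolation on
Decorated Trees and Diestel--Leader Graphs: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peres, Pete and Scolnicov proved that critical percolation has no infinite
cluster on decorated trees and on the Diestel--Leader graphs $\G$ with
$\alpha>\beta$, and that its connection probabilities decay exponentially. We
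give a short proof that uses only branching processes and the Harris and BK
inequalities. The difficult part of their argument is replaced by one recursive
inequality. On $\G$ this gives the bound $C\alpha^{-\dist(x,y)/2}$ for the
probability that $x$ and $y$ are connected. We show that this rate is optimal.
It contains the originally stated rate when $\alpha\le\beta^2$, and the
originally stated rate is false when $\alpha>\beta^2$. The positive parts of
lamplighter graphs are covered as well.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Introduction}

This note concerns the first non-unimodular cases to be settled of a conjecture
of Benjamini and Schramm \cite{BS}.

\begin{conjecture}\label{conj}
On a transitive graph with $p_c<1$, all clusters of percolation at $p_c$ are
almost surely finite.
\end{conjecture}

The classical cases are $\Z^2$, by Harris \cite{Harris} and Kesten
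\cite{Kesten}, and $\Z^d$ for large $d$, by Hara and Slade \cite{HS}. Benjamini,
Lyons, Peres and Schramm \cite{BLPS} treated unimodular non-amenable graphs.
Peres, Pete and Scolnicov \cite{PPS} then proved the conjecture, together with
exponential decay of connection probabilities, for two non-unimodular families:
decorated trees and Diestel--Leader graphs.

More general results have followed. Tim\'ar \cite{Timar} excluded infinitely
many infinite critical clusters on non-unimodular graphs. Hutchcroft \cite{H16}
combined this with \cite{BLPS} and the sharpness of the phase transition to
settle all graphs of exponential growth. Exponential decay on non-unimodular
graphs follows from his later papers \cite{H20,HL2}, the first of which takes
\cite{H16} as an input. A recent preprint \cite{O1} proves Conjecture~\ref{conj}
in general, quoting \cite{H16} in the case of exponential growth. See also
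\cite{O2} for non-amenable graphs, and \cite{WY} for a short proof on $\Z^d$ and
the history of that case. For the graphs of \cite{PPS}, the original argument is
still the most elementary one that we know of. Our aim is to simplify it, using
none of these results.

Section~\ref{sec:dt} proves two lemmas that serve for all our graphs, and
deduces the result for decorated trees. Section~\ref{sec:dl} treats the
Diestel--Leader graphs $\G$ with $\alpha>\beta$. The main work in \cite{PPS} is
to control paths that oscillate up and down in these graphs. It is done in
Lemmas 3.8--3.10 there, by three successive path decompositions. The last has an
unbounded number of pieces and is summed by counting integer partitions. We
replace all three lemmas by the inequality
\[
U_n-U_{n-1}\le (n+1)(\beta/\alpha)^n\,U_n ,
\]
where $U_n$ is the expected number of vertices reached from the origin by an
open path that spans at most $n+1$ levels and ends at its highest level. It
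shows that $U_n$ is bounded, and both assertions of the theorem follow in a few
lines.

The decay rate in \cite{PPS} needs a correction. Theorem 3.1 there (we refer to
the version dated October 25, 2005) states the bound $C\rho^{\dist(x,y)}$ for
every $\rho\in(\beta/\alpha,1)$. We prove the bound with $\rho=\alpha^{-1/2}$,
which implies that statement when $\alpha\le\beta^2$.
Proposition~\ref{prop:sharp} shows that no smaller $\rho$ is possible, so the
statement fails when $\alpha>\beta^2$. Thus we obtain the stated bound for every
$\rho$ for which it is true. The qualitative claim of exponential decay is
unaffected.

Section~\ref{sec:lamp} notes that the results of \cite{PPS} on the lamplighter
group need no separate argument.

\subsection{Background: percolation and levels}

Graphs are connected and locally finite, and paths are simple. Under $\PP_p$,
edges are open independently with probability $p$. We write $C(x)$ for the open
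cluster of $x$, and $\tau_p(x,y)=\PP_p\{y\in C(x)\}$. The critical probability
$p_c$ is the infimum of those $p$ at which an infinite cluster exists a.s. If
all degrees are at most $D$, then $p_c\ge1/(D-1)$.

We use two standard inequalities; see \cite{Grimmett}. By the Harris inequality,
increasing events are positively correlated. By the BK inequality \cite{BK}, if
$\mathcal P_1,\dots,\mathcal P_k$ are families of finite paths, then the
probability that there are edge-disjoint open paths $\gamma_i\in\mathcal P_i$,
$1\le i\le k$, is at most
$\prod_i\PP_p\{\text{some path of $\mathcal P_i$ is open}\}$.

For $d\ge2$, let $T_d$ be the $(d+1)$-regular tree with a distinguished end.
Each vertex has one \emph{parent}, in the direction of that end, and $d$
\emph{children}. A vertex counts as its own descendant. Fix a \emph{level}
function $\ell:T_d\to\Z$ that increases by $1$ from parent to child. As in
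\cite{PPS}, levels increase downwards, so \emph{higher} means smaller $\ell$.

\subsection{The general strategy}

Each of our graphs $G$ comes with a map $\pi$ from its vertices to some $T_d$.
Put $\ell(x)=\ell(\pi(x))$ and $L_k=\{x:\ell(x)=k\}$, and fix $o\in L_0$.

\begin{definition}
The \emph{cone} $K(x)$ is the subgraph induced by the vertices $y$ for which
$\pi(y)$ is a descendant of $\pi(x)$. The \emph{block} $B_n(x)$ is the union of
the paths from $x$ in $K(x)$ that do not go below level $\ell(x)+n$ and use no
edge within that level. Its \emph{floor} is the set of its vertices on level
$\ell(x)+n$. We call $G$ \emph{conical} if
\begin{enumerate}
\item some transitive group of automorphisms $g$ preserves differences of levels
and satisfies $gK(x)=K(gx)$;
\item blocks are finite, and cones are connected and have critical probability
$p_+<1$;
\item $\pi$ is injective on the floor of every block.
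\end{enumerate}
\end{definition}

Note that $p_c\le p_+$. We first show that at $p_c$ no cone contains an infinite
open cluster. It then remains to show that each cluster lies in a cone. For
decorated trees this follows from the existence of small cutsets, and for
Diestel--Leader graphs from the boundedness of $U_n$.

The division into a downward and an upward part is that of \cite{PPS}. So are
the ideas of Lemmas~\ref{lem:gw} and~\ref{lem:cone}, the cutset argument, and
the estimates \eqref{eq:b}; we include full proofs. Cutting a path at its
extreme levels goes back to Hammersley and Welsh \cite{HW}, and is used on
non-unimodular graphs in \cite{PPS} and by Hutchcroft \cite{H19,H20}. What we
add is the recursion of Lemma~\ref{lem:U} and the optimal rate that comes from
it.

\section{Decorated trees}\label{sec:dt}

\subsection{Definition and examples}

A \emph{decorated tree} is a locally finite graph obtained by adding edges to
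$T_d$, which is invariant under some group of automorphisms of $T_d$ that fixes
the distinguished end and is transitive on vertices. The standard non-unimodular
example joins every vertex to its grandparent. With $\pi$ the identity, a
decorated tree is conical: its cones are spanned by $d$-ary trees, so
$p_+\le1/d$.

\begin{theorem}\label{thm:dt}
On a decorated tree, all clusters at $p_c$ are a.s.\ finite. Moreover, for each
$p<1$ there is $c>0$ such that $\tau_p(x,y)\le e^{-c\dist(x,y)}$ for all $x,y$.
\end{theorem}

The next two lemmas hold for every conical graph.

\subsection{Branching through blocks}

Let $V_n(x)$ be the set of floor vertices of $B_n(x)$ that are joined to $x$ by
an open path in $B_n(x)$.

\begin{lemma}\label{lem:gw}
If $G$ is conical and $p\le p_+$, then $\E_p|V_n(x)|\le1$ for all $n\ge0$.
\end{lemma}

\begin{proof}
We have $V_0(x)=\{x\}$, so let $n\ge1$. Start with $x$, and let the offspring of
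a vertex $y$ be the members of $V_n(y)$. The cones of the floor vertices of
$B_n(y)$ lie in $K(y)$. By (3), they are pairwise disjoint, and each meets
$B_n(y)$ in a single vertex. Hence the blocks used by different individuals
share no edge, and by (1) we have a Galton--Watson process with mean
$\E_p|V_n(x)|$. If it survives, then $K(x)$ contains an infinite open cluster.
So the mean is at most $1$ for $p<p_+$. It is a polynomial in $p$, so the bound
also holds at $p_+$.
\end{proof}

\subsection{Finiteness of clusters}

\begin{lemma}\label{lem:cone}
If $G$ is conical and $p\le p_+$, then a.s.\ no cone contains an infinite open
cluster.
\end{lemma}

\begin{proof}
Consider percolation on $K(o)$ alone. As $K(o)$ is connected, by the Harris
inequality it suffices to show that the cluster $C$ of $o$ is a.s.\ finite. Let
$D$ be the degree of $G$, and let $r\ge1$ bound the change of level along an
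edge.

For $k\ge1$, let $C_k$ be the cluster of $o$ in the part of $K(o)$ strictly
above level $k$. It lies in $B_k(o)$, so it is finite. Let $X_k$ be the set of
vertices outside $C_k$ that are joined to $C_k$ by an open edge. Then
$X_k\subseteq V_k(o)\cup\dots\cup V_{k+r-1}(o)$, so $\E_p|X_k|\le r$. Also,
$q_k:=\PP_p\{X_k\ne\emptyset\}$ is the probability that $C$ reaches a level
$\ge k$, so it is non-increasing in $k$.

Reveal $C_k$ and $X_k$ by examining only the edges that touch $C_k$. With
conditional probability at least $(1-p)^{D|X_k|}$, all the other edges that
touch $X_k$ are closed. In that case $C=C_k\cup X_k$, and $C$ reaches no level
$\ge k+r$. Hence, for every $m\ge1$,
\[
q_k\le\PP_p\{|X_k|>m\}+\PP_p\{1\le|X_k|\le m\}
\le\frac rm+\frac{q_k-q_{k+r}}{(1-p)^{Dm}} .
\]
Letting $k\to\infty$ and then $m\to\infty$ gives $q_k\to0$. So a.s.\ $C=C_k$ for
some $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dt}]
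Let $R$ bound the distance in $T_d$ between the endpoints of an edge of $G$. For
a tree edge $e$, let $F(e)$ be the set of edges of $G$ between the two
components of $T_d-e$. These sets have size at most some constant $M$. If
$e_1,e_2,\dots$ is a path in $T_d$, then $F(e_1),F(e_{R+1}),F(e_{2R+1}),\dots$
are disjoint. So they are entirely closed independently, each with probability
at least $(1-p)^M$.

Applied to the tree path from $x$ to $y$, this gives
$\tau_p(x,y)\le(1-(1-p)^M)^{\dist(x,y)/R}$. Applied to the ray going up from
$o$, it shows that $C(o)$ a.s.\ lies in a cone. At $p_c$, Lemma~\ref{lem:cone}
then shows that $C(o)$ is finite.
\end{proof}

\section{Diestel--Leader graphs}\label{sec:dl}

\subsection{Definition}

Let $\alpha,\beta\ge2$. The vertices of the Diestel--Leader graph $\G$
\cite{DL} are the pairs $x=(x_1,x_2)\in T_\alpha\times T_\beta$ with
$\ell(x_1)+\ell(x_2)=0$. There is an edge from $x$ down to $y$ when $y_1$ is a
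child of $x_1$ and $y_2$ is the parent of $x_2$. We take $\pi(x)=x_1$. Each
vertex has $\alpha$ neighbours one level down and $\beta$ neighbours one level
up. The graph is non-unimodular when $\alpha\ne\beta$, and by symmetry we may
then assume $\alpha>\beta$.

\begin{theorem}\label{thm:dl}
Let $\alpha>\beta$. On $\G$, all clusters at $p_c$ are a.s.\ finite, and there
is $C<\infty$ such that
\[
\tau_{p_c}(x,y)\le C\alpha^{-\dist(x,y)/2}\qquad\text{for all }x,y.
\]
\end{theorem}

\subsection{Blocks and bridges}

\begin{lemma}\label{lem:geom}
For all $\alpha,\beta\ge2$, the graph $\G$ is conical. Each component of the
subgraph induced by $n+1$ consecutive levels equals $B_n(x)$ for any of its top
vertices $x$. It has $\beta^n$ top vertices, $\alpha^n$ floor vertices and
diameter at most $2n$. Its automorphisms act transitively on the pairs formed by
a top vertex and a floor vertex.
\end{lemma}

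\begin{proof}
Along a path within the levels $i,\dots,i+n$, two things stay fixed: the
ancestor $s$ of the first coordinate on level $i$, and the ancestor $t$ of the
second coordinate on level $-i-n$. Let $B$ consist of all vertices on these
levels with given $s$ and $t$. Its top vertices are the pairs $(s,t')$ and its
bottom vertices are the pairs $(s',t)$, where $s'$ and $t'$ range over the $n$th
generation descendants of $s$ and $t$. Tree automorphisms move $s'$ and $t'$
transitively and independently.

Every top vertex is joined to every bottom vertex by a descending path of length
$n$, and these paths cover $B$. Any two of them lie on a closed walk of length
$4n$. So $B$ is connected, has diameter at most $2n$, and equals $B_n(x)$ for
each top vertex $x$. Clearly $\pi$ is injective on its floor.

Since any two vertices of $T_\beta$ have a common ancestor,
$K(x)=\bigcup_nB_n(x)$ is connected. It contains an $\alpha$-ary tree, so
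$p_+<1$. For (1), take the pairs of end-preserving automorphisms of the two
trees that shift levels by opposite amounts.
\end{proof}

For the rest of this section, $\alpha>\beta$ and $p=p_c$. The \emph{height} of a
path is the difference between its largest and smallest levels. A \emph{bridge}
is a path that starts on its highest level and ends on its lowest level. Let
$b(u,v)$ be the probability that there is an open bridge from $u$ to $v$.

Suppose $\ell(v)-\ell(u)=n\ge0$. By Lemma~\ref{lem:geom}, $b(u,v)$ equals a
number $b_n$ depending only on $n$ if $v$ is on the floor of $B_n(u)$, and it is
zero otherwise. Lemma~\ref{lem:gw} says that $\alpha^nb_n\le1$. Therefore
\begin{equation}\label{eq:b}
b_n\le\alpha^{-n},\qquad
\sum_{v\in L_{\ell(u)+n}}b(u,v)\le1,\qquad
\sum_{u\in L_{\ell(v)-n}}b(u,v)\le(\beta/\alpha)^n .
\end{equation}

\subsection{Bounding upward growth}

An \emph{ascent} is a path that ends on its highest level. We use one
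decomposition throughout.

\begin{note}\label{note:cut}
If a path ends on its lowest level, then cutting it at a highest vertex gives an
ascent followed by a bridge.
\end{note}

Let $\sigma_n(x,u)$ be the probability that there is an open ascent of height at
most $n$ from $x$ to $u$. Let $\sigma(x,u)$ be the same probability with no
bound on the height, and put
\[
U_n=\sum_u\sigma_n(x,u),\qquad U=\sum_u\sigma(x,u)=\lim_{n\to\infty}U_n .
\]
These do not depend on $x$. Each $U_n$ is finite, because the components in
Lemma~\ref{lem:geom} are finite.

\begin{lemma}\label{lem:U}
We have $U<\infty$.
\end{lemma}

\begin{proof}
The difference $\sigma_n(o,z)-\sigma_{n-1}(o,z)$ is at most the probability of
an open ascent from $o$ to $z$ of height exactly $n$. Cut such an ascent at a
lowest vertex $v$. The part from $v$ to $z$ is a reversed bridge of height $n$.
By Note~\ref{note:cut}, the part from $o$ to $v$ is an ascent to some $u$
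followed by a bridge from $u$ to $v$, both of height at most $n$. The three
pieces are edge-disjoint, so the BK inequality and \eqref{eq:b} give
\[
U_n-U_{n-1}\le\sum_u\sigma_n(o,u)\sum_{j=0}^n\ \sum_{v\in L_{\ell(u)+j}}b(u,v)
\sum_{z\in L_{\ell(v)-n}}b(z,v)\le U_n\,(n+1)(\beta/\alpha)^n .
\]
Choose $N$ with $\sum_{n>N}(n+1)(\beta/\alpha)^n\le1/2$. Summing over $N<n\le M$
gives $U_M-U_N\le U_M/2$. Hence $U_M\le2U_N$ for all $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dl}]
By Lemma~\ref{lem:U}, open ascents from $o$ a.s.\ have only finitely many
endpoints. A path from $o$, stopped when it first visits a given negative level,
is an ascent. So $C(o)$ a.s.\ has a highest vertex $z$. Then $C(o)$ lies in the
cone $K(z)$, and it is finite by Lemma~\ref{lem:cone}.

Next, cut an open path from $x$ to $y$ at a lowest vertex $v$, and apply
Note~\ref{note:cut} to both halves, directed towards $v$. This gives four
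edge-disjoint open paths: ascents from $x$ to some $u$ and from $y$ to some $w$,
and bridges from $u$ and from $w$ to $v$. Put $h=\min\{\ell(u),\ell(w)\}$. The
whole path has height $n=\ell(v)-h$, so $\dist(x,y)\le2n$ by
Lemma~\ref{lem:geom}. By the BK inequality,
\[
\tau_{p_c}(x,y)\le\sum_{u,w}\sigma(x,u)\,\sigma(y,w)
\sum_{n\ge\dist(x,y)/2}\ \sum_{v\in L_{h+n}}b(u,v)\,b(w,v).
\]
Apply \eqref{eq:b} to the innermost sum. The factor belonging to the higher of
$u$ and $w$ is at most $\alpha^{-n}$, and the other factor sums to at most $1$.
Thus $\tau_{p_c}(x,y)\le2U^2\alpha^{-\dist(x,y)/2}$.
\end{proof}

\subsection{Optimality of the rate}

This subsection is not used in the proofs of the theorems. It justifies the
correction described in the introduction.

\begin{proposition}\label{prop:sharp}
Let $\alpha>\beta$ and $0<\rho<1$. If there is $C<\infty$ such that
$\tau_{p_c}(x,y)\le C\rho^{\dist(x,y)}$ for all $x,y$ in $\G$, then
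$\rho\ge\alpha^{-1/2}$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:low}
\rho^{2m}\ge\alpha^mb_m^2\qquad\text{for all }m\ge1 .
\end{equation}
Given $k\ge1$, choose $x,y$ with $x_1=y_1$ and with $x_2,y_2$ at distance
$2km+2$ in $T_\beta$. Then $\dist(x,y)\ge2km+2$, and the blocks $B_{km}(x)$ and
$B_{km}(y)$ are disjoint. From each of $x$ and $y$, run $k$ generations of the
branching process of Lemma~\ref{lem:gw}, with $n=m$. The two processes stay in
these blocks, so they are independent, and $\pi$ is injective on each of their
generations.

Let $Z_j$ count the vertices of $T_\alpha$ that lie in the $\pi$-image of the
$j$th generation of both processes. Then $(Z_j)_{j\le k}$ is a Galton--Watson
process. Its offspring law is bounded, does not depend on $k$, and has mean
$\mu=\alpha^mb_m^2\in(0,1)$. Since
$\operatorname{Var}Z_k=\operatorname{Var}(Z_1)\,\mu^{k-1}(1-\mu^k)/(1-\mu)$, we
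have
\[
\PP\{Z_k>0\}\ge(\E Z_k)^2/\E Z_k^2\ge c\mu^k ,
\]
with $c>0$ independent of $k$.

If $Z_k>0$, then $x$ and $y$ are joined, within their blocks, to two floor
vertices whose first coordinates are equal and whose second coordinates are
siblings. These have a common neighbour one level down, and the two edges to it
lie outside the blocks. Hence
$C\rho^{2km+2}\ge\tau_{p_c}(x,y)\ge c\,p_c^2\mu^k$. Letting $k\to\infty$ proves
\eqref{eq:low}.

We now use a classical criterion of Hammersley \cite{Ham}, in the form given in
\cite[Section~1]{DT}. On a transitive graph with $p_c<1$, every finite vertex
set $S\ni o$ satisfies
\[
p_c\sum_{y\in S}\ \sum_{z\notin S,\ z\sim y}
\PP_{p_c}\{o\text{ is joined to }y\text{ by an open path in }S\}\ge1 .
\]
Let $S$ be the component of $o$ in the levels $-n,\dots,n$, where $n\ge1$. Edges
leave $S$ only from its top and its floor. A path in $S$ from $o$ to the top is
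an ascent. A path to the floor is an ascent followed by a bridge of height at
least $n$. So the BK inequality gives
\[
1\le\beta\sum_{z\in L_{-n}}\sigma(o,z)+\alpha U\sup_{m\ge n}\alpha^mb_m .
\]
The first term tends to $0$ as $n\to\infty$, because $U<\infty$. Hence
$\alpha^mb_m$ does not tend to $0$. But \eqref{eq:low} says that
$\alpha^mb_m\le(\rho\sqrt\alpha)^m$, so $\rho\sqrt\alpha\ge1$.
\end{proof}

\begin{note}
The case $m=1$ of \eqref{eq:low} already gives an explicit counterexample to the
rate stated in \cite{PPS}. On $\Gamma_{6,2}$ we have $b_1\ge p_c\ge1/7$, so
$\rho^2\ge6/49$, whereas $(\beta/\alpha)^2=1/9$.
\end{note}

\section{The lamplighter group}\label{sec:lamp}

Lemmas~\ref{lem:cone} and~\ref{lem:geom} allow $\alpha=\beta$. The positive part
$\Gamma^+_{\alpha,\alpha}$ studied in \cite{PPS} is the cone $K(o)$ of
$\Gamma_{\alpha,\alpha}$, so it has no infinite cluster at its own critical
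probability $p_+$.

The other lamplighter graph of \cite{PPS} has as vertices the pairs $(j,F)$,
where $j\in\Z$ is the position of the lamplighter and the finite set
$F\subset\Z$ records the lit lamps. An edge either changes $j$ by $\pm1$ or
switches lamp $j$. Put $\pi(j,F)=(j,F\cap(-\infty,j))$. These images form a copy
of $T_2$, in which the parent of $(j,F)$ is $(j-1,F\setminus\{j-1\})$. The cone
of $o=(0,\emptyset)$ is exactly the positive part
$G^+=\{(j,F):j\ge0,\ F\subset[0,\infty)\}$.

Left multiplication in the lamplighter group gives (1). Within $B_n(o)$ only the
lamps $0,\dots,n-1$ can be switched, so this block is finite and (3) holds. The
cone $G^+$ is connected. It also contains a subdivided binary tree, obtained by
repeatedly stepping right with or without first switching the current lamp, so
$p_+<1$. Thus the graph is conical, and by Lemma~\ref{lem:cone} critical
percolation on $G^+$ has no infinite cluster.

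\end{document}
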